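\documentclass[reqno,11pt]{amsart}
\usepackage{amsfonts,amsmath,amssymb,amsthm}

\newtheorem{thm}{Theorem}[section]
\newtheorem{lemma}[thm]{Lemma}
\newtheorem{prop}[thm]{Proposition}
\newtheorem{cor}[thm]{Corollary}
\numberwithin{equation}{section}

\newcommand{\R}{\mathbb{R}}
\newcommand{\C}{\mathbb{C}}
\newcommand{\al}{\alpha}
\newcommand{\de}{\delta}
\newcommand{\la}{\lambda}
\newcommand{\e}{\varepsilon}
\newcommand{\intr}{\int_{\R^2}}
\newcommand{\jy}{\langle y\rangle}
\newcommand{\osc}{\operatorname*{osc}}
\renewcommand{\Re}{\operatorname{Re}}

\begin{document}

\title[Blow-up at a source of integer multiplicity]{A short proof of blow-up for the Liouville equation\\ at a source of integer multiplicity}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
Let $\Omega\subset\R^2$ be a smooth bounded domain containing the origin and let $N$ be a positive integer. A theorem of D'Aprile gives conditions on $a$ and $\Omega$ under which
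$$-\Delta u=\la a(x)e^u-4\pi N\de_0\ \hbox{ in }\Omega,\qquad u=0\ \hbox{ on }\partial\Omega$$
has solutions that blow up at $0$ with mass $8\pi(N+1)$ as $\la\to0^+$. We prove this theorem by one application of the implicit function theorem, in a fixed space of functions on the sphere. The proof is self-contained and needs no Lyapunov--Schmidt reduction. For $N=1$ it also dispenses with the symmetry of the domain.

\medskip
\noindent{\bf Mathematics Subject Classification 2020:} 35J61, 35B44, 35B25

\noindent{\bf Keywords:} singular Liouville equation, blow-up, implicit function theorem
\end{abstract}

\maketitle

\section{Introduction}

We study the Dirichlet problem
\begin{equation}\label{eq}
\left\{\begin{aligned}&-\Delta u=\la a(x)e^u-4\pi N\de_0&&\hbox{in }\Omega,\\ &\ u=0&&\hbox{on }\partial\Omega,\end{aligned}\right.
\end{equation}
for small $\la>0$. The domain $\Omega\subset\R^2$ is smooth, bounded and contains $0$, the multiplicity $N$ of the Dirac mass $\de_0$ is a positive integer, and
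$$a\in C(\overline\Omega)\cap C^2(\Omega),\qquad \inf_\Omega a>0.$$
We write $G(x,x')=-\frac1{2\pi}\log|x-x'|+H(x,x')$ for the Dirichlet Green's function of $\Omega$.

Equations of this type describe planar vortices. Along a family of solutions with bounded mass $\la\int_\Omega ae^u$, a blow-up point other than $0$ carries mass $8\pi$, while blow-up at the source carries mass $8\pi(N+1)$; see \cite{BM,LS,BT}. Solutions concentrating at regular points were constructed in \cite{BP,DKM,EGP}, and solutions concentrating at a source of non-integer multiplicity in \cite{E}. For integer $N$ the limiting equation has an additional complex parameter \cite{PT}, which the construction has to determine. In \cite{DEM1} the source is allowed to move with $\la$. For a fixed source, D'Aprile \cite{D} proved the following result.

\begin{thm}\label{th1}
Let $N\ge2$, and suppose that
\begin{equation}\label{hyp}
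\begin{gathered}
\nabla a(0)+4\pi(N+2)a(0)\nabla_xH(0,0)=0,\\
\Delta a(0)\ne16\pi^2(N+2)^2a(0)|\nabla_xH(0,0)|^2.
\end{gathered}
\end{equation}
Then \eqref{eq} has a solution $u_\la$ for every small $\la>0$, and this family blows up at $0$. As $\la\to0^+$,
\begin{equation}\label{mass}
\la a e^{u_\la}\,dx\rightharpoonup8\pi(N+1)\de_0\quad\hbox{as measures on }\overline\Omega,
\end{equation}
\begin{equation}\label{far}
u_\la\to4\pi(N+2)G(\cdot,0)\quad\hbox{locally uniformly in }\overline\Omega\setminus\{0\}.
\end{equation}
\end{thm}

The hypotheses are best expressed through the function
\begin{equation}\label{k}
k(x)=\log\frac{a(x)}{a(0)}+4\pi(N+2)\big(H(x,0)-H(0,0)\big).
\end{equation}
Since $H(\cdot,0)$ is harmonic, \eqref{hyp} says exactly that $\nabla k(0)=0$ and $\Delta k(0)\ne0$. Our proof also covers $N=1$.

\begin{thm}\label{th2}
Let $N=1$. If $\nabla k(0)=0$ and $\det D^2k(0)>0$, the conclusions of Theorem \ref{th1} hold.
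\end{thm}

This contains \cite[Theorem 1.3]{D}. There $\Omega$ is invariant under a rotation of order $m\ge3$ about $0$, $\nabla a(0)=0$, and $D^2a(0)$ is a nonzero multiple of the identity. The harmonic function $H(\cdot,0)$ inherits the symmetry, so it has no Taylor terms of degree $1$ or $2$. Hence $\nabla k(0)=0$ and $D^2k(0)=D^2a(0)/a(0)$. For the unit disc and $a\in C^3$, Theorem \ref{th2} is due to D'Aprile, Wei and Zhang \cite{DWZ1}, who also show that the sign of the determinant is necessary when the critical point is nondegenerate. Criteria of higher order in the disc are given in \cite{DWZ2}.

The constructions in \cite{D,DWZ1,DWZ2} are Lyapunov--Schmidt reductions in $H^1_0$. In \cite{D}, a $\la$-dependent linearized operator is inverted with a loss of $|\log\la|$ by a blow-up argument. A projected problem is then solved with the Moser--Trudinger inequality, the reduced map is expanded, and a zero is found by degree theory.

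We avoid these steps by two choices. First, we prescribe the scale $\e$ of the bubble and compute $\la$ afterwards. Second, we write the rescaled solution as a bubble plus $\e^2\psi$, where $\psi$ may grow logarithmically at infinity. This growth removes the solvability condition attached to dilations. After division by $\e^2$, the equation extends continuously to $\e=0$ in fixed function spaces on the sphere. There it has a zero at which its derivative is onto, and the implicit function theorem applies. The only computation left is the Hessian of one explicit integral.

Dividing by $\e^2$ and applying the implicit function theorem jointly to a logarithmically growing correction and the bubble parameter is the method of Chae and Imanuvilov \cite{CI} for Chern--Simons vortices in the whole plane. Our contribution is to bring the Dirichlet problem \eqref{eq} into this form. The kernel of the limiting linearized operator was determined by del Pino, Esposito and Musso \cite{DEM2}. We reprove their result in a few lines, using the sphere and a quadratic differential as in Montiel and Ros \cite{MR}. The bubbles, and the finite-dimensional map that selects one of them, are those of \cite{D}.

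Section 2 sets up the spaces and states a more precise theorem. Section 3 derives the rescaled equation, Section 4 linearizes it at $\e=0$, and Section 5 solves it. The theorems are deduced in Section 6. The explicit integral is treated in Appendix A.

\section{Preliminaries and the precise statement}

We identify $\R^2$ with $\C$ and put $\al=N+1\ge2$ and $\jy=1+|y|$. The substitution $v=u+4\pi NG(\cdot,0)$ turns \eqref{eq} into
\begin{equation}\label{reg}
-\Delta v=\la V(x)|x|^{2N}e^v\ \hbox{ in }\Omega,\qquad v=0\ \hbox{ on }\partial\Omega,
\end{equation}
where $V=ae^{-4\pi NH(\cdot,0)}$. In these terms
\begin{equation}\label{kV}
k(x)=\log\frac{V(x)}{V(0)}+8\pi\al\big(H(x,0)-H(0,0)\big).
\end{equation}
Let $Q(y)=\frac12D^2k(0)[y,y]$. From now on we assume the hypotheses of Theorem \ref{th1} or those of Theorem \ref{th2}. In both cases
\begin{equation}\label{taylor}
|k(x)|\le C|x|^2\ \hbox{ in }\Omega,\qquad k(x)=Q(x)+o(|x|^2)\ \hbox{ as }x\to0.
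\end{equation}

For $b\in\C$ define
$$U_b(y)=-2\log\big(1+|y^\al-b|^2\big),\qquad \rho_b(y)=8\al^2|y|^{2N}e^{U_b(y)}.$$
The change of variable $z=y^\al$ shows that $-\Delta U_b=\rho_b$ and $\intr\rho_b=8\pi\al$. For bounded $b$, the function $\rho_b$ and its derivatives in $b$ are $O(\jy^{-2\al-2})$, hence $O(\jy^{-6})$.

We shall also recover the description of the solutions given in \cite{D}. For $f\in H^1(\Omega)$ let $Pf$ be the function in $H^1_0(\Omega)$ with the same Laplacian. Then $\|Pf\|\le\|\nabla f\|_{L^2(\Omega)}$, where $\|\cdot\|$ is the Dirichlet norm. For small $B\in\C$ set
\begin{equation}\label{W}
W_{\la,B}(x)=\log\frac{8\al^2\de^{2\al}}{(\de^{2\al}+|x^\al-B|^2)^2},\qquad
\de^{2\al}=\frac{\la V(0)}{8\al^2}\exp\Big(8\pi\sum_{\beta^\al=B}H(0,\beta)\Big),
\end{equation}
the roots $\beta$ being counted with multiplicity.

\begin{thm}\label{main}
There is $b_0\in\C$ such that, for every small $\la>0$, problem \eqref{reg} has a solution $v_\la=PW_{\la,B_\la}+\phi_\la$ with
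$$\|\phi_\la\|\le C\la^{1/\al}|\log\la|,\qquad \de^{-\al}B_\la\to b_0\quad\hbox{as }\la\to0^+.$$
We have $b_0=0$ if $\al\ge3$ or if $D^2k(0)$ is a multiple of the identity. If moreover
\begin{equation}\label{cubic}
k(x)=Q(x)+O(|x|^3),
\end{equation}
then $\de^{-\al}B_\la=b_0+O(\de)$. In particular $B_\la=O(\la^{\frac{\al+1}{2\al}})$ when $b_0=0$.
\end{thm}

These are the conclusions of \cite[Theorems 2.1 and 2.2]{D}, with a slightly better bound on $\phi_\la$. Condition \eqref{cubic} holds for smooth $a$. It is not listed in the statements of \cite{D}, but the proof there uses a cubic Taylor remainder for $a$. We need it only for the rate of $B_\la$.

Let $S^2=\C\cup\{\infty\}$ carry the round metric $\sigma|dy|^2$, where $\sigma=4(1+|y|^2)^{-2}$, so that $\Delta_{S^2}=\sigma^{-1}\Delta$. With $\ell(y)=\log(1+|y|^2)$, we work in the Banach spaces of real functions on $\R^2$
$$X=W^{2,3/2}(S^2)\oplus\R\ell,\qquad Y=\big\{f:\ f/\sigma\in L^{3/2}(S^2)\big\}.$$
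Since $\Delta\ell=\sigma$, the Euclidean Laplacian is bounded from $X$ to $Y$. Also $Y\hookrightarrow L^1(\R^2)$ and $\jy^{-3}\in Y$. We use two standard facts.
\begin{itemize}
\item Sobolev embedding: $W^{2,3/2}(S^2)\hookrightarrow C(S^2)\cap H^1(S^2)$. In particular $|\psi(y)|\le C\|\psi\|_X\log(2+|y|)$ for $\psi\in X$.
\item Fredholm alternative: for real $q\in C^\infty(S^2)$, the kernel of $\Delta_{S^2}+q:W^{2,3/2}(S^2)\to L^{3/2}(S^2)$ consists of smooth functions, and the range consists of the functions orthogonal to the kernel.
\end{itemize}
The second fact applies to $L_b=\Delta+\rho_b$. Indeed, $\rho_b/\sigma$ is smooth on $S^2$, because in the coordinate $\eta=1/y$ we have
$$|y|^4\rho_b=8\al^2|\eta|^{2N}\big(|\eta|^{2\al}+|1-b\eta^\al|^2\big)^{-2}.$$

\begin{prop}[\cite{DEM2}]\label{kernel}
The solutions $Z\in C^\infty(S^2)$ of $L_bZ=0$ are spanned by
$$Z^0_b=\frac{1-|y^\al-b|^2}{1+|y^\al-b|^2}\qquad\hbox{and the two components of}\qquad Z_b=\nabla_bU_b=\frac{4(y^\al-b)}{1+|y^\al-b|^2}.$$
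\end{prop}

\begin{proof}
Up to constant factors, these are the pull-backs by $y\mapsto y^\al-b$ of the three coordinate functions of the sphere. They are therefore independent solutions, and it remains to bound the dimension by $3$.

Let $Z$ be a solution, write $\rho=\rho_b$, and let subscripts denote complex derivatives. For $y\ne0$ we have $4Z_{y\bar y}=-\rho Z$ and $4(\log\rho)_{y\bar y}=-\rho$. Thus $\tau=Z_{yy}-(\log\rho)_yZ_y$ satisfies
$$4\tau_{\bar y}=-(\rho Z)_y+\rho Z_y+\rho_yZ=0.$$
The function $y(\log\rho)_y$ is bounded. Since $Z$ is smooth in $1/y$, we have $Z_y=O(|y|^{-2})$ and $Z_{yy}=O(|y|^{-3})$ at infinity. So $y\tau$ is holomorphic in $\C\setminus\{0\}$, bounded near $0$, and tends to $0$ at infinity. Hence $\tau=0$.

As $Z$ is real, the formulas for $Z_{yy}$ and $Z_{y\bar y}$ now express its whole Hessian linearly in $(Z,\nabla Z)$. Along any path in $\C\setminus\{0\}$, the vector $(Z,\nabla Z)\in\R^3$ solves a linear ordinary differential equation. It is therefore determined by its value at $y=1$.
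\end{proof}

\section{The rescaled equation and its error term}

Let $\e>0$ be small and $\Omega_\e=\Omega/\e$. For $f\in C(\partial\Omega_\e)$, let $h_\e[f]$ be the harmonic function in $\Omega$ with boundary values $f(x/\e)$, and put
$$T_\e f(y)=h_\e[f](\e y)-h_\e[f](0),\qquad y\in\Omega_\e.$$
The interior gradient estimate for $\e y$ near $0$, and the maximum principle elsewhere, give
\begin{equation}\label{T}
|T_\e f(y)|\le C\e|y|\osc_{\partial\Omega_\e}f.
\end{equation}

Our unknown is $\xi=(\psi,b)\in X\times\C$. We set
\begin{equation}\label{ansatz}
w=U_b+\e^2\psi,\qquad v(x)=w(x/\e)-h_\e[w](x),\qquad \la=\frac{8\al^2}{V(0)}\,\e^{-2\al}e^{h_\e[w](0)}.
\end{equation}
Then $v\in H^1_0(\Omega)\cap C(\overline\Omega)$. To separate the logarithmic part of the bubble, write
$$w=-4\al\log|y|+\e^2g,\qquad g=\psi-2\e^{-2}\log\big(|1-by^{-\al}|^2+|y|^{-2\al}\big).$$
Since $h_\e[\log|y|]=2\pi H(\cdot,0)-\log\e$, we have
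\begin{equation}\label{hw}
h_\e[w]=4\al\log\e-8\pi\al H(\cdot,0)+\e^2h_\e[g].
\end{equation}
By \eqref{kV}, \eqref{ansatz} and \eqref{hw}, at the point $x=\e y$,
\begin{equation}\label{density}
\e^2\la V(x)|x|^{2N}e^{v(x)}=\rho_b(y)e^{\e^2\Theta(y)},\qquad \Theta(y)=\frac{k(\e y)}{\e^2}+\psi(y)-T_\e g(y).
\end{equation}
On the other hand, $-\e^2\Delta v(x)=\rho_b(y)-\e^2\Delta\psi(y)$. Therefore \emph{$(v,\la)$ solves \eqref{reg} whenever $\Phi(\e,\xi)=0$}, where
\begin{equation}\label{Phi}
\Phi(\e,\xi)=\Delta\psi+F(\e,\xi),\qquad
F(\e,\xi)=\begin{cases}\rho_b\,\dfrac{e^{\e^2\Theta}-1}{\e^2}&\hbox{in }\Omega_\e,\\[4pt] 0&\hbox{in }\R^2\setminus\Omega_\e.\end{cases}
\end{equation}
At $\e=0$ we define $F(0,\xi)=\rho_b(\psi+Q)$, that is,
\begin{equation}\label{Phi0}
\Phi(0,\xi)=L_b\psi+\rho_bQ.
\end{equation}
The next lemma contains all the estimates needed to solve $\Phi=0$. The letter $D$ denotes differentiation in $\xi$.

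\begin{lemma}\label{error}
Fix a ball $\mathcal B\subset X\times\C$. For $\bar\e>0$ small, the following hold.
\begin{enumerate}
\item[(i)] The map $\Phi(\e,\cdot):\mathcal B\to Y$ is differentiable, and $D\Phi(\e,\cdot)$ is Lipschitz uniformly in $\e\in[0,\bar\e]$.
\item[(ii)] For $\xi\in\mathcal B$, the map $\Phi(\cdot,\xi):[0,\bar\e]\to Y$ is continuous, and $D\Phi(\e,\xi)\to D\Phi(0,\xi)$ in operator norm as $\e\to0$.
\item[(iii)] If \eqref{cubic} holds, then $\|\Phi(\e,\xi)-\Phi(0,\xi)\|_Y\le C\e$.
\end{enumerate}
\end{lemma}

\begin{proof}
Only $F$ needs to be considered. Note that $\e\jy\le C$ in $\Omega_\e$ and $\e\jy\ge c>0$ outside $\Omega_\e$.

On $\partial\Omega_\e$ the modulus $|y|$ is comparable to $1/\e$. Hence the oscillation of $\ell$ there is bounded, and $\osc_{\partial\Omega_\e}\psi\le C\|\psi\|_X$. Moreover $g-\psi$ and its derivatives in $b$ are $O(\e^{\al-2})=O(1)$ on $\partial\Omega_\e$. By \eqref{T},
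\begin{equation}\label{Tg}
|T_\e g(y)|+|DT_\e g(y)|+|D^2T_\e g(y)|\le C\e|y|.
\end{equation}
Together with \eqref{taylor} this gives $|\Theta|+|D\Theta|+|D^2\Theta|\le C\jy^2$ in $\Omega_\e$. In particular $\e^2\Theta$ and $\e^2D\Theta$ are bounded there. Differentiating \eqref{Phi} at a fixed $y$, we obtain
\begin{equation}\label{dom}
|F|+|DF|+|D^2F|\le C\jy^{-6}\jy^2=C\jy^{-4}.
\end{equation}
The same bound holds at $\e=0$.

(i) Apply Taylor's formula in $\xi$ at each $y$, and use \eqref{dom} and $\jy^{-4}\in Y$.

(ii) By \eqref{taylor} and \eqref{Tg}, $F(\e,\xi)\to F(0,\xi)$ pointwise as $\e\to0$. For $\e>0$ the boundary values $g(x/\e)$ depend continuously on $\e$ in $C(\partial\Omega)$, so $h_\e[g]$ does so in $C(\overline\Omega)$. Thus $F(\cdot,\xi)(y)$ is continuous at $\e$ for every $y$ outside the null set $\partial\Omega_\e$. Continuity in $Y$ follows from \eqref{dom} by dominated convergence.

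In a direction $\dot\xi=(\dot\psi,\dot b)$ of norm $1$,
$$DF(\e,\xi)\dot\xi=(\dot b\cdot Z_b)F(\e,\xi)+\mathbf 1_{\Omega_\e}\,\rho_be^{\e^2\Theta}\big(\dot\psi-(DT_\e g)\dot\xi\big),$$
and at $\e=0$ the last term is replaced by $\rho_b\dot\psi$. We have $|\mathbf 1_{\Omega_\e}e^{\e^2\Theta}-1|\le C\e\jy$ on $\R^2$, and $|\dot\psi|\le C\jy$. With \eqref{Tg} this yields
$$|DF(\e,\xi)\dot\xi-DF(0,\xi)\dot\xi|\le C|F(\e,\xi)-F(0,\xi)|+C\e\jy^{-4}.$$
The right side is independent of $\dot\xi$ and tends to $0$ in $Y$.

(iii) In $\Omega_\e$ we have $|\Theta-\psi-Q|\le C\e\jy^3$ and
$$|\e^{-2}(e^{\e^2\Theta}-1)-\Theta|\le C\e^2\jy^4\le C\e\jy^3.$$
Outside $\Omega_\e$ we have $|\psi+Q|\le C\jy^2\le C\e\jy^3$. Hence $|F(\e,\xi)-F(0,\xi)|\le C\e\jy^{-3}$, and $\jy^{-3}\in Y$.
\end{proof}

\section{The linearized operator}

Adding $\ell$ to the domain of $L_b$ removes one of its three solvability conditions.

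\begin{lemma}\label{range}
The operator $L_b:X\to Y$ has finite-dimensional kernel, and its range is $\{f\in Y:\intr fZ_b\,dy=0\}$.
\end{lemma}

\begin{proof}
By the Fredholm alternative and Proposition \ref{kernel}, the restriction of $L_b$ to $W^{2,3/2}(S^2)$ has a three-dimensional kernel, and its range is defined by $\intr fZ_b^0=0$ and $\intr fZ_b=0$. For $Z$ in that kernel, Green's formula gives
$$\intr Z\,L_b\ell\,dy=\lim_{R\to\infty}\int_{|y|=R}(Z\,\partial_r\ell-\ell\,\partial_rZ)\,ds=4\pi Z(\infty).$$
Since $Z_b(\infty)=0$ and $Z^0_b(\infty)=-1$, the function $L_b\ell$ is orthogonal to $Z_b$ but not to $Z^0_b$. The lemma follows.
\end{proof}

The two remaining conditions are met by varying $b$. Let
\begin{equation}\label{E}
E(b)=\intr\rho_bQ\,dy.
\end{equation}
By Lemma \ref{integral} below, $E$ has a nondegenerate critical point $b_0$.

\begin{prop}\label{onto}
There is $\xi_0=(\psi_0,b_0)$ such that $\Phi(0,\xi_0)=0$ and $D\Phi(0,\xi_0):X\times\C\to Y$ has a bounded right inverse $S$.
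\end{prop}

\begin{proof}
Since $\nabla_b\rho_b=\rho_bZ_b$, formula \eqref{Phi0} and Lemma \ref{range} give, for all $\psi$ and $b$,
\begin{equation}\label{key}
\intr Z_b\,\Phi(0,\psi,b)\,dy=\intr Z_b\,\rho_bQ\,dy=\nabla E(b).
\end{equation}
At $b=b_0$ this vanishes. By Lemma \ref{range} we can choose $\psi_0\in X$ with $L_{b_0}\psi_0=-\rho_{b_0}Q$, which means $\Phi(0,\xi_0)=0$.

Now differentiate \eqref{key} at $\xi_0$. The term containing the derivative of $Z_b$ vanishes because $\Phi(0,\xi_0)=0$. Writing $\Lambda=D\Phi(0,\xi_0)$, we get
$$\intr Z_{b_0}\,\Lambda(\dot\psi,\dot b)\,dy=D^2E(b_0)\dot b,\qquad \Lambda(\dot\psi,0)=L_{b_0}\dot\psi.$$
Given $f\in Y$, we can thus choose $\dot b$ so that $f-\Lambda(0,\dot b)$ is orthogonal to $Z_{b_0}$, and then solve $L_{b_0}\dot\psi=f-\Lambda(0,\dot b)$. So $\Lambda$ is onto. Its kernel is $\ker L_{b_0}\times\{0\}$, which is finite-dimensional and hence complemented. The open mapping theorem provides $S$.
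\end{proof}

\section{Solution of the nonlinear problem}

We now apply the implicit function theorem. Since $\Phi$ is only continuous in $\e$, we spell out the usual contraction argument.

\begin{prop}\label{curve}
There are $\bar\e>0$ and a continuous curve $\xi_\e=(\psi_\e,b_\e)$, $0\le\e\le\bar\e$, starting at $\xi_0$, such that $\Phi(\e,\xi_\e)=0$. If \eqref{cubic} holds, then $\|\xi_\e-\xi_0\|\le C\e$.
\end{prop}

\begin{proof}
Consider the map $f\mapsto f-\Phi(\e,\xi_0+Sf)$ on $Y$. Its derivative vanishes at $\e=0$, $f=0$. By Lemma \ref{error}, there are $r,\bar\e>0$ such that, for $\e\le\bar\e$, this derivative has norm at most $\frac12$ on the ball $\|f\|_Y\le r$, and $\|\Phi(\e,\xi_0)\|_Y\le r/2$. The map is then a contraction of that ball. Let $f_\e$ be its fixed point and put $\xi_\e=\xi_0+Sf_\e$. Then $f_0=0$ and $\Phi(\e,\xi_\e)=0$. The contraction property also gives
$$\|f_\e-f_{\e'}\|_Y\le2\|\Phi(\e,\xi_{\e'})\|_Y=2\|\Phi(\e,\xi_{\e'})-\Phi(\e',\xi_{\e'})\|_Y.$$
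Continuity follows from Lemma \ref{error}(ii), and the rate from Lemma \ref{error}(iii) with $\e'=0$.
\end{proof}

\section{Proof of Theorems \ref{th1}, \ref{th2} and \ref{main}}

Insert $\xi=\xi_\e$ in \eqref{ansatz}. We obtain a bounded weak solution $v$ of \eqref{reg} with parameter $\la=\la(\e)$. It belongs to $C^2(\Omega)$ by elliptic regularity. The maximum principle gives $|h_\e[g]|\le C|\log\e|$, so by \eqref{hw}
\begin{equation}\label{lambda}
\la(\e)=\frac{8\al^2}{V(0)}e^{-8\pi\al H(0,0)}\,\e^{2\al}\big(1+O(\e^2|\log\e|)\big).
\end{equation}
The function $\la(\e)$ is continuous for $\e>0$. By the intermediate value theorem, every small $\la>0$ equals $\la(\e)$ for some $\e$, and this $\e$ is comparable to $\la^{1/(2\al)}$. Fix such an $\e$ for each $\la$, call the corresponding solution $v_\la$, and write $b=b_\e$, $\psi=\psi_\e$.

\begin{proof}[Proof of Theorem \ref{main}]
Take $B_\la=\e^\al b$, and let $\de$ be given by \eqref{W}. Near $0$ the harmonic function $H(0,\cdot)$ is the real part of a power series, and $\sum_{\beta^\al=B_\la}\beta^j=0$ for $0<j<\al$. Hence
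$$\sum_{\beta^\al=B_\la}H(0,\beta)=\al H(0,0)+O(\e^\al).$$
Comparing \eqref{W} with \eqref{lambda}, we find $t:=(\de/\e)^{2\al}=1+O(\e^2|\log\e|)$. The assertions on $\de^{-\al}B_\la=t^{-1/2}b$ now follow from Proposition \ref{curve}, and those on $b_0$ from Lemma \ref{integral}.

Since $P$ annihilates constants, $\phi_\la=v_\la-PW_{\la,B_\la}$ is the image under $P$ of
$$2\log\frac{t+|y^\al-b|^2}{1+|y^\al-b|^2}+\e^2\psi(y),\qquad y=x/\e.$$
The Dirichlet integral is invariant under dilations, and it is multiplied by $\al$ under composition with $y^\al-b$. The gradient of $\log\frac{t+|z|^2}{1+|z|^2}$ is $O(|t-1|(1+|z|)^{-3})$, so the first term has Dirichlet norm $O(|t-1|)$. Also $\int_{\Omega_\e}|\nabla\psi|^2\le C|\log\e|$, by the definition of $X$. Thus $\|\phi_\la\|\le C\e^2|\log\e|\le C\la^{1/\al}|\log\la|$.
\end{proof}

\begin{proof}[Proof of Theorems \ref{th1} and \ref{th2}]
The function $u_\la=v_\la-4\pi NG(\cdot,0)$ solves \eqref{eq}. Recall that $\e^2\Theta$ is bounded in $\Omega_\e$ and tends to $0$ pointwise. For $\varphi\in C(\overline\Omega)$, formula \eqref{density} and dominated convergence give
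$$\la\int_\Omega ae^{u_\la}\varphi\,dx=\int_{\Omega_\e}\rho_b\,e^{\e^2\Theta}\varphi(\e y)\,dy\longrightarrow8\pi\al\,\varphi(0),$$
which is \eqref{mass}. Next, by \eqref{ansatz} and \eqref{hw},
$$u_\la(x)=4\pi(N+2)G(x,0)+\e^2g(x/\e)-\e^2h_\e[g](x).$$
On compact subsets of $\overline\Omega\setminus\{0\}$ the last two terms are $O(\e^2|\log\e|)$, which proves \eqref{far}. On the circle $|x|=\e$ they are bounded, so $u_\la\to+\infty$ there. Hence the family blows up at $0$.
\end{proof}

\appendix
\section{The critical point of $E$}

\begin{lemma}\label{integral}
The function $E$ in \eqref{E} has a nondegenerate critical point $b_0$. One can take $b_0=0$ if $\al\ge3$ or if $D^2k(0)$ is a multiple of the identity.
\end{lemma}

\begin{proof}
Write $Q(y)=A|y|^2+\Re(cy^2)$ with $A\in\R$ and $c\in\C$. Then $\Delta k(0)=4A$ and $\det D^2k(0)=4(A^2-|c|^2)$. So $A\ne0$, and $|c|<|A|$ when $\al=2$. Put
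$$K(z)=(1+|z|^2)^{-2},\qquad J(b)=\intr|z|^{2/\al}K(z-b)\,dz.$$
Substitute $z=y^\al$ in \eqref{E}. The sum of $y^2$ over the roots of $y^\al=z$ is $0$ for $\al\ge3$ and $2z$ for $\al=2$. Since $K$ is even and $\intr K=\pi$,
$$E(b)=\begin{cases}8\al A\,J(b)&\hbox{if }\al\ge3,\\ 16\big(AJ(b)+\pi\Re(cb)\big)&\hbox{if }\al=2.\end{cases}$$

The function $J$ is smooth and radial, so $\nabla J(0)=0$ and $D^2J(0)=\frac12\Delta J(0)\,I$. As $|z|^{2/\al}\in W^{2,1}_{\rm loc}(\R^2)$, we may put the derivatives on this factor:
$$\Delta J(0)=\frac4{\al^2}\intr|z|^{2/\al-2}K(z)\,dz>0.$$
This settles the cases $\al\ge3$ and $c=0$, with $b_0=0$.

Finally let $\al=2$. Then $J(b)\ge|\intr zK(z-b)\,dz|=\pi|b|$. Since $|c|<|A|$, the function $E/A$ tends to $+\infty$ at infinity and attains its minimum at some $b_0$. For every vector $e\neq0$,
$$D^2J(b_0)[e,e]=\intr\frac{|e|^2|z|^2-(e\cdot z)^2}{|z|^3}\,K(z-b_0)\,dz>0,$$
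so this critical point is nondegenerate.
\end{proof}

\end{document}
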